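\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ap}{\mathfrak{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pk}{\mathsf{Parikh}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\gain}{\mathbf{g}}
\newcommand{\oo}{\mathtt{o}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\br}{\mathtt{br}}
\newcommand{\ee}{\mathtt{e}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lz}{\mathtt{z}}
\newcommand{\nt}[1]{\mathit{#1}}
\newcommand{\rew}{\twoheadrightarrow}
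\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\EXPT}[1]{#1\text{-}\mathsf{EXPTIME}}
\newcommand{\NEXPT}{2\text{-}\mathsf{NEXPTIME}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\title{The Complexity of Higher-Order Asynchronous Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Majumdar, Thinniyam, and Zetzsche proved that safety, termination, and boundedness are decidable for asynchronous programs whose handlers are higher-order recursion schemes. Their algorithms come with no complexity bound. We determine the complexity of all three problems at every order $n$. Reachability of a global state, non-termination, and unboundedness are $\EXPSPACE$-complete for $n\le 2$, $\NEXPT$-complete for $n=3$, and $\EXPT{(n-1)}$-complete for $n\ge 4$. Thus, order three is the only order at which the bound differs from those for both Petri nets and a single sequential handler. We also give a quantitative form of the general decidability theorem that needs no closure properties: for arbitrary handler languages, safety and termination reduce in exponential space to asking whether one handler can post at least a given multiset of tasks.
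\end{abstract}

\section{Introduction}

In an \emph{asynchronous program}, a procedure call need not be executed on the spot. It can be posted to a \emph{task buffer}, from which a scheduler withdraws it at a time that the programmer does not control. The called procedure, a \emph{handler}, then runs without interruption. Handlers communicate through a finite shared state and through the tasks they post. In functional languages, they are higher-order recursive programs, which are commonly modeled by higher-order recursion schemes.

Such a program has two sources of infinity, the task buffer and the recursion. Each is well understood in isolation. Analyzing the first costs exponential space, and analyzing the second costs $(n-1)$-fold exponential time at order $n$. This paper determines what they cost together.

\paragraph{State of the art}
For handlers with first-order recursion, Ganty and Majumdar~\cite{GM12} showed that safety, termination, and boundedness are $\EXPSPACE$-complete. Majumdar, Thinniyam, and Zetzsche~\cite{MTZ22} considered handlers from an arbitrary effective full trio, that is, a language class effectively closed under rational transductions. They proved that safety and termination are decidable exactly when the class has decidable emptiness, and boundedness exactly when it has decidable finiteness. This covers recursion schemes of all orders. Their algorithms rely on enumeration and yield no bound on the running time.

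The same paper proposes a second route, which replaces each handler language by its downclosure. Downclosures of schemes are computable~\cite{Zet15,HKO16,CPSW16}. It is conjectured in~\cite{MTZ22} that they are computable in elementary time at each fixed order, which would make verification elementary. Mandel, Mascle, and Zetzsche~\cite{MMZ26} recently settled the case of indexed languages, which correspond to order two: downclosure automata can be computed in triply exponential time, and triply exponential size is necessary. This gives an elementary algorithm at order two, far from the $\EXPSPACE$ lower bound. For orders three and above, we are not aware of any upper bound in the literature.

\paragraph{Contribution}
Our main result, Theorem~\ref{thm:main}, states that global state reachability, non-termination, and unboundedness are complete for the classes in the last row of the following table.
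\begin{center}
\begin{tabular}{l|cccc}
order of the handlers & $1$ & $2$ & $3$ & $n\ge4$\\ \hline
emptiness of one handler & $\mathsf{P}$ & $\mathsf{EXPTIME}$ & $\EXPT{2}$ & $\EXPT{(n-1)}$\\
asynchronous programs & $\EXPSPACE$~\cite{GM12} & $\EXPSPACE$ & $\NEXPT$ & $\EXPT{(n-1)}$
\end{tabular}
\end{center}
The schemes need not obey the syntactic restriction known as safety. We do not compute downclosures, and we do not settle the conjecture about them. We prove the consequence for which it was proposed, with optimal bounds.

The proof has three parts. First, we adapt Rackoff's argument~\cite{Rac78} to bound the length of witnesses independently of the handler languages. It is well known that his bound for coverability is insensitive to large positive updates; we need the same for self-covering runs (compare the treatment of $\omega$-arcs in~\cite{GHPR13}). Apart from finiteness, all we then need to know about a handler is whether it can post at least a given multiset of doubly exponential size. We call this the \emph{covering problem}. The reduction works for every language class.

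Second, we solve the covering problem for schemes. A product with a counting automaton takes $(n+1)$-fold exponential time, which is too much at every order. We use an intersection type system instead. It separates productive from unproductive uses of an argument, as do the systems of Parys~\cite{Par17a} and of Barozzini, Parys, and Wr\'oblewski~\cite{BPW22}. Those systems estimate the number of letters. We need exact numbers, so we record productive uses in multisets, as in non-idempotent type systems~\cite{dC18}. The key step is an inequality (Lemma~\ref{lem:rank}) that limits how many types carrying much information can occur side by side. At order three, we must also shorten long stretches of a derivation that merely rearrange arguments. Such stretches are also the obstacle in the work of Inaba and Maneth~\cite{IM08} and of Kobayashi, Inaba, and Tsukada~\cite{KIT14} on membership for a fixed grammar. Uezato~\cite{Uez26} has shown that the latter problem becomes very hard for unsafe schemes of higher order.

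Third, we prove the lower bound at order three. A handler stores a doubly exponentially long string in convex piecewise linear functions. Each read access posts the largest possible number of tasks exactly if it is correct. The task buffer can therefore check all accesses at once, by counting.

\section{Preliminaries}

\paragraph{Basic definitions}
We identify multisets over an alphabet $\Sigma$ with vectors in $\N^\Sigma$, added and compared componentwise. We write $[a,a,b]$ for a multiset given by its elements, $|\uu|$ for the size of $\uu$, and $\Pk(w)$ for the multiset of letters of a word $w$. A language $L$ \emph{covers} $\uu$ if $\uu\le\Pk(w)$ for some $w\in L$. A \emph{language class} $\cC$ is a collection of finitely represented languages. Its \emph{covering problem} asks whether a given $L$ from $\cC$ covers a given $\uu$. We put $x^+=\max(x,0)$, $\exp_0(x)=x$, and $\exp_{j+1}(x)=2^{\exp_j(x)}$. Hardness refers to polynomial-time reductions.

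\paragraph{Asynchronous programs}
We use the model of~\cite{MTZ22}, without assuming that $\cC$ is a full trio.

\begin{defi}
An \emph{asynchronous program over $\cC$} is a tuple $\ap=(D,\Sigma,(L_c)_c,d_0,\mm_0)$. Here, $D$ is a finite set of \emph{global states}, $\Sigma$ is a non-empty alphabet of \emph{handlers}, $d_0\in D$, and $\mm_0\in\N^\Sigma$. For each \emph{context} $c\in D\times\Sigma\times D$, the language $L_c\subseteq\Sigma^*$ belongs to $\cC$.

A \emph{move} consists of a context $c=(d,\sigma,d')$ and a multiset $\uu\in\Pk(L_c)$. Its \emph{effect} is $\uu-[\sigma]\in\Z^\Sigma$. It leads from a \emph{configuration} $(d,\mm)$ with $\mm(\sigma)\ge1$ to $(d',\mm-[\sigma]+\uu)$. We say that it \emph{executes} $\sigma$ and \emph{posts} $\uu$. A \emph{run} is a sequence of consecutive moves starting in $(d_0,\mm_0)$.
\end{defi}

In a \emph{lossy move}, $\uu$ may be any multiset covered by $L_c$. \emph{Lossy runs} are defined accordingly. When we describe a program, all languages that we do not mention are empty.

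\section{Decision Problems and Their Witnesses}

\begin{defi}
\textbf{Safety (global state reachability)} asks whether some run of a given program reaches a given state $d_f$. \textbf{Termination} asks whether all its runs are finite. \textbf{Boundedness} asks whether only finitely many configurations are reachable.
\end{defi}

For a context $c$, a \emph{$c$-run} is a finite run whose last move has context $c$. Let $\gain$ be $0$ or $[\sigma]$ for some $\sigma\in\Sigma$. A \emph{$\gain$-lasso} is a finite run with a non-empty suffix, its \emph{cycle}, that starts and ends in the same global state and has total effect at least $\gain$. With $k=|\Sigma|$, put
\[
e_k=31^k\,k!,\qquad h=(2k+3)(e_k+2),\qquad K=(|D|+k+2)^{h^{k+1}}.
\]
The number $K$ is doubly exponential in the size of $\ap$ and does not depend on the languages $L_c$. The following is proved in Appendix~\ref{app:rackoff}.

\begin{prop}\label{prop:rackoff}
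If $\ap$ has a $c$-run, then it has one with at most $K$ moves. The same holds for $\gain$-lassos.
\end{prop}

A lossy run is \emph{short} if it has at most $K$ moves, each of which posts at most $K+1$ instances of each handler.

\begin{cor}\label{cor:short}
Let $\ap$ be an asynchronous program over any language class.
\begin{enumerate}[(1)]
\item A state $d_f$ is reachable iff a short lossy run reaches it.
\item $\ap$ is non-terminating iff it has a short lossy $0$-lasso.
\item $\ap$ is unbounded iff it has a short lossy $[\sigma]$-lasso for some $\sigma$, or a short lossy $c$-run for some $c$ such that $L_c$ is infinite.
\end{enumerate}
\end{cor}
\begin{proof}
First omit the words ``short lossy''. Then (1) is trivial and (2) follows from Dickson's lemma. In (3), both conditions clearly imply unboundedness. Conversely, let $\ap$ be unbounded without a $c$-run for an infinite $L_c$. Then every reachable configuration has finitely many successors. K\"onig's lemma gives an infinite run with pairwise distinct configurations, and Dickson's lemma gives a $[\sigma]$-lasso.

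A lossy $c$-run or $\gain$-lasso becomes an ordinary one if we enlarge the posted multisets. Conversely, take an ordinary one with at most $K$ moves and truncate all posted numbers at $K+1$. Once a handler is affected by a truncation, it remains in the buffer until the end. So all moves remain possible. If it is affected within the cycle, then the effect of the cycle on it is at least $(K+1)-K=1$. Otherwise, that effect is unchanged.
\end{proof}

\section{General Complexity Results}

\begin{thm}\label{thm:general}
Let $\cC$ be any language class. Safety and termination of asynchronous programs over $\cC$ can be decided in exponential space with an oracle for the covering problem of $\cC$. All queries have the form $(L_c,\uu)$ with $|\uu|\le k(K+1)$. The same holds for boundedness, given in addition an oracle for finiteness of the languages $L_c$.
\end{thm}
\begin{proof}
We guess the lossy run of Corollary~\ref{cor:short} move by move and validate each move by a query. We store the number of moves, the current configuration, and the configuration at which the cycle starts. These take exponentially many bits. Savitch's theorem removes the nondeterminism.
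\end{proof}

\begin{cor}\label{cor:general}
Let $\cC$ effectively contain the finite languages. The following are equivalent:
\begin{enumerate}[(i)]
\item Safety of asynchronous programs over $\cC$ is decidable.
\item Termination of asynchronous programs over $\cC$ is decidable.
\item The covering problem of $\cC$ is decidable.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{thm:general}, (iii) implies (i) and (ii). Conversely, let $L$ and $\uu$ be given. Consider the program with initial buffer $[\mathtt{s},\lz]$, for fresh handlers $\mathtt{s}$ and $\lz$, whose first move executes $\mathtt{s}$ and posts a word of $L$. It then executes the elements of $\uu$ along a chain of states, posting nothing, and arrives in $d_f$. Finally, $L_{(d_f,\lz,d_f)}=\{\lz\}$. This program reaches $d_f$ iff it is non-terminating iff $L$ covers $\uu$.
\end{proof}

In an effective full trio, covering and emptiness reduce to each other, because the words that cover $\uu$ form a regular language. So we recover the characterization of safety and termination in~\cite{MTZ22}.

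\section{Higher-Order Asynchronous Programs}

\emph{Sorts} are given by $A::=\oo\mid A\to A$, with $\ord(\oo)=0$ and $\ord(A\to B)=\max(\ord(A)+1,\ord(B))$. \emph{Terms} are built by application from sorted terminals, non-terminals, and variables. The order of a term is the order of its sort. A term is \emph{ground} if it has sort $\oo$, and \emph{closed} if it contains no variables. Every term has the form $h\,s_1\cdots s_j$ for a symbol $h$, its \emph{head}.

A \emph{scheme} has a start non-terminal $S:\oo$ and finitely many rules $F\,\bar x\rew t$. Here, $F$ is a non-terminal, both sides are ground, and the \emph{body} $t$ contains only variables from the list $\bar x$ of distinct \emph{parameters}. A non-terminal may have several rules. A rewriting step replaces a subterm $F\,\bar s$ by $t[\bar s/\bar x]$. The scheme \emph{generates} the terms without non-terminals to which $S$ rewrites. Its \emph{order} is the largest order of a non-terminal, and its \emph{size} includes the sorts of all symbols.

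In a \emph{word scheme}, the terminals are $\ee:\oo$ and the letters $a:\oo\to\oo$ of $\Sigma$, so that generated terms are words. An \emph{order-$n$ asynchronous program} is one whose languages are given by word schemes of order at most $n$.

\begin{thm}\label{thm:main}
Fix $n\ge1$. For order-$n$ asynchronous programs, each of global state reachability, non-termination, and unboundedness is
\begin{enumerate}[(1)]
\item $\EXPSPACE$-complete if $n\le2$,
\item $\NEXPT$-complete if $n=3$, and
\item $\EXPT{(n-1)}$-complete if $n\ge4$.
\end{enumerate}
\end{thm}

It is convenient to work with trees. A \emph{grammar} is a scheme whose terminals are $\br:\oo\to\oo\to\oo$, $\ee:\oo$, and the letters $a:\oo$ of $\Sigma$. We write $s\otimes t$ for $\br\,s\,t$. The language $L(\cG)\subseteq\Sigma^*$ of a grammar $\cG$ is obtained by reading the leaves of the generated trees from left to right and omitting $\ee$. A grammar of order $m$ turns into a word scheme of order at most $m+1$ for the same language: replace $\oo$ by $\oo\to\oo$, $\br$ by composition, and $\ee$ by the identity. We use the converse and two known complexity results.

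\begin{thm}\label{thm:known}
Fix $n\ge1$.
\begin{enumerate}[(1)]
\item A word scheme of order $n$ can be translated in polynomial time into a grammar of order at most $n-1$ with the same language~\cite{AK20}.
\item Emptiness~\cite{Eng91,KO11} and finiteness~\cite{Par17b} of word schemes of order $n$ are $\EXPT{(n-1)}$-complete.
\end{enumerate}
\end{thm}

The next two theorems are proved in Sections~\ref{sec:cover} and~\ref{sec:lower}.

\begin{thm}\label{thm:cover}
Fix $m\ge0$. Given a grammar $\cG$ of order at most $m$ and size at most $\nu$, and a multiset $\uu$ with $|\uu|\le\exp_2(\nu)$, the statement that $L(\cG)$ covers $\uu$ can be
\begin{enumerate}[(1)]
\item decided in space $\exp_1(\nu^{O(1)})$ if $m\le1$,
\item verified in nondeterministic time $\exp_2(\nu^{O(1)})$ if $m=2$, and
\item decided in time $\exp_m(\nu^{O(1)})$ if $m\ge3$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:lower}
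For order-$3$ asynchronous programs, global state reachability, non-termination, and unboundedness are $\NEXPT$-hard.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:known}, we can find the infinite languages $L_c$ within the claimed bounds, and we can pass to grammars of order at most $m=n-1$. Theorem~\ref{thm:cover} applies to all queries in Theorem~\ref{thm:general}, with $\nu$ polynomial in the size of the program. This gives the upper bound for $n\le2$. It also gives the one for $n\ge4$, since there are only doubly exponentially many queries. For $n=3$, we guess the lossy run of Corollary~\ref{cor:short} and verify each of its at most $K$ moves nondeterministically.

Hardness for $n\le2$ is shown in~\cite{GM12}, and for $n=3$ it is Theorem~\ref{thm:lower}. For $n\ge4$, we argue as in~\cite{MTZ22}. The program from Corollary~\ref{cor:general} with $\uu=0$ reaches $d_f$, and is non-terminating, iff $L\ne\emptyset$. It is unbounded iff $L$ is infinite. Now apply Theorem~\ref{thm:known}(2).
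\end{proof}

\section{The Covering Problem and Complexity Analysis}\label{sec:cover}

Fix $\cG$, $\nu$, and $\uu$ as in Theorem~\ref{thm:cover}, and put $W=2|\uu|+1$. We write $E_j$ for any quantity that is bounded by $\exp_j(\nu^{O(1)})$.

\subsection{A type system that counts}

\paragraph{Types}
The only \emph{type} of sort $\oo$ is $\rr$. A type of sort $A_1\to\cdots\to A_j\to\oo$ has the form
\[
\tau=(Y_1,M_1)\to\cdots\to(Y_j,M_j)\to\rr,
\]
where $Y_i$ is a finite set and $M_i$ is a finite multiset of types of sort $A_i$. Their elements are the \emph{shared} and the \emph{counted inputs} of $\tau$ at \emph{position} $i$, respectively. We write $|\tau|=\sum_i|M_i|$. The order of a type is that of its sort. A type $\sigma$ is \emph{big} if it has order $1$ and $|\sigma|\ge2$.

\paragraph{Judgments}
A \emph{judgment} has the form $X;\Delta\vdash^{\vv}t:\tau$. Here, $X$ is a set and $\Delta$ is a multiset of \emph{assumptions} $x:\sigma$, and the \emph{weight} $\vv$ is a multiset over $\Sigma\cup\{\#\}$. In an assumption, $x$ is a variable or a non-terminal that occurs in no rule body. (The second option is needed only in Lemma~\ref{lem:step}.) The \emph{load} of the judgment is $|\Delta|+|\vv|$. The judgment is \emph{costly} if its load is positive. We omit $X;\Delta$ when both are empty.

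Intuitively, we select some leaves of a generated tree. The weight lists their letters, together with one $\#$ for each node that has selected leaves in both subtrees. An argument is counted whenever it is used to produce selected leaves. The rules are as follows.
\begin{description}
\item[(Sh)] $X;\emptyset\vdash^0x:\sigma$ if $x:\sigma$ belongs to $X$.
\item[(Ct)] $X;[x:\sigma]\vdash^0x:\sigma$.
\item[(Leaf)] $X;\emptyset\vdash^0b:\rr$ for $b\in\Sigma\cup\{\ee\}$, and $X;\emptyset\vdash^{[a]}a:\rr$ for $a\in\Sigma$.
\item[(Br)] $X;\emptyset\vdash^{\vv}\br:\tau$ if $\tau$ has exactly one input, shared or counted, at each of its two positions. Here $\vv=[\#]$ if both are counted, and $\vv=0$ otherwise.
\item[(Nt)] Let $F\,\bar x\rew t$ be a rule and $\tau$ a type of the sort of $F$. Let $X_\tau$ and $\Delta_\tau$ contain one assumption $x_i:\sigma$ for each shared and each counted input $\sigma$ of $\tau$ at position $i$, respectively. From $X_\tau;\Delta_\tau\vdash^{\vv}t:\rr$, infer $X;\emptyset\vdash^{\vv}F:\tau$.
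\item[(App)] From $X;\Delta_0\vdash^{\vv_0}t:(Y,[\sigma_1,\dots,\sigma_p])\to\tau$, one premise $X;\emptyset\vdash^0s:\sigma$ for each $\sigma\in Y$, and \emph{costly} premises $X;\Delta_i\vdash^{\vv_i}s:\sigma_i$ for $1\le i\le p$, infer
$X;\Delta_0+\cdots+\Delta_p\vdash^{\vv_0+\cdots+\vv_p}t\,s:\tau$.
\end{description}
An instance of (Nt) is \emph{strict} if each assumption in $X_\tau$ is used by (Sh) at an occurrence of a parameter in $t$.

For example, let $\sigma_j=(\emptyset,[\rr,\dots,\rr])\to\rr$ with $j$ counted inputs. The rule $G\,x\rew x\otimes x$ gives $\vdash^{[\#]}G:\sigma_2$. The rule $H\,f\,x\rew f\,(f\,x)$ gives $\vdash^0H:(\emptyset,[\sigma_2,\sigma_2,\sigma_2])\to\sigma_4$.

A derivation for a ground term $h\,\bar s$ consists of a derivation of a type $\tau$ for $h$ and one \emph{argument premise} for each input of $\tau$. If $s$ has order at most $1$, then a derivation of $X;\Delta\vdash^{\vv}s:\sigma$ extends to one of
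\[
X\cup X_\sigma;\ \Delta+\Delta_\sigma\vdash^{\vv}s\,\bar y:\rr,
\]
where $X_\sigma$ and $\Delta_\sigma$ refer to fresh ground variables $\bar y$. We call this its \emph{grounding}.

\paragraph{Head induction}
The next two lemmas follow standard lines and are proved in Appendix~\ref{app:types}.

\begin{lem}\label{lem:inv}
Let $F\,\bar x\rew t$ be a rule.
\begin{enumerate}[(a)]
\item Suppose that a derivation of $X;\Delta\vdash^{\vv}F\,\bar s:\rr$ types the head by \emph{(Nt)} with this rule. Substituting the argument premises for the axioms on $\bar x$ gives a derivation of $X;\Delta\vdash^{\vv}t[\bar s/\bar x]:\rr$, called the \emph{reduct}. If this instance of \emph{(Nt)} is strict, then every argument premise is substituted at least once.
\item Every derivation of $X;\Delta\vdash^{\vv}t[\bar s/\bar x]:\rr$ yields one of $X;\Delta\vdash^{\vv}F\,\bar s:\rr$ with a single new instance of \emph{(Nt)}, which is strict. The inputs of $F$ at position $i$ are the types of the subderivations for $s_i$ at the occurrences of $x_i$. The costly ones give the counted inputs, and the others give the shared inputs.
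\end{enumerate}
\end{lem}

Let $\delta$ be a derivation for a ground term $t=h\,\bar s$. We allow some pairwise disjoint subderivations for closed subterms of $t$ to be \emph{marked}. A \emph{marked prefix} is a marked subderivation for an initial part $h\,s_1\cdots s_j$ of $t$, with $j\ge0$. If $h$ is typed by (Nt) and there is no marked prefix, then the only \emph{successor} of $\delta$ is its reduct, with the marks copied along. Otherwise, the successors of $\delta$ are the groundings of those argument premises that have order at most $1$ and do not belong to a marked prefix.

\begin{lem}\label{lem:wf}
There is no infinite chain of successors.
\end{lem}

We refer to induction along this relation as \emph{head induction}. Marks are used only in Lemma~\ref{lem:rank}.

\paragraph{Ranks}
A set $X$ of assumptions is \emph{tame} if it concerns only variables of order at most $1$ and contains no big type. A judgment $X;\Delta\vdash^{\vv}t:\tau$ is \emph{tame} if $X$ is tame and $\Delta$ concerns only variables of order at most $1$. The \emph{rank} of a judgment, and of any derivation $\delta$ of it, is
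\[
\rk\delta=\vv(\#)+(\text{number of big types in }\Delta)+(\text{number of big inputs of }\tau),
\]
where multiplicities are counted. Grounding preserves tameness and rank. The following identity expresses that a tree has one edge fewer than it has nodes.

\begin{lem}\label{lem:euler}
If $X;\Delta\vdash^{\vv}t:\rr$ is derivable, tame, and costly, then
\[
2\vv(\#)+\sum_{(x:\sigma)\in\Delta}|\sigma|=|\Delta|+|\vv|-1 .
\]
Consequently, every derivable tame judgment with a big type has positive rank and is costly.
\end{lem}
\begin{proof}
We show by head induction that $\epsilon=|\Delta|+|\vv|-2\vv(\#)-\sum|\sigma|$ equals $1$. Passing to the reduct does not change $\epsilon$. So let the head be a terminal or a variable, with $p$ counted inputs. All argument premises are ground, and together they contribute $p$ to $\epsilon$. If the head is typed by (Ct), or by (Leaf) or (Br) with non-zero weight, then it contributes $1-p$. Otherwise it contributes $0$. In that case, $p\le1$ by tameness and the form of the rules, and $p\ge1$ because the judgment is costly.

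Now consider a tame judgment with a big type and rank $0$. Its grounding has two counted assumptions on ground variables, so $\epsilon=|\vv|+\sum(1-|\sigma|)\ge2$, a contradiction. Since a big type has no big inputs, the positive rank comes from $\vv$ or $\Delta$.
\end{proof}

\begin{lem}\label{lem:rank}
Let $\delta$ derive a tame ground judgment, and let its marked subderivations $\delta_1,\dots,\delta_p$ have types of order at most $2$. Suppose that all instances of \emph{(Nt)} outside the marked subderivations are strict. Then
\[
\sum_{i=1}^p(\rk\delta_i-1)^+\le(\rk\delta-1)^+ .
\]
\end{lem}
\begin{proof}
We use head induction. If the successor of $\delta$ is its reduct, then the reduct has the same rank, satisfies the hypotheses, and by strictness contains a copy of every $\delta_i$.

Otherwise, the term consists of a terminal, a variable, or a marked prefix, applied to arguments of order at most $1$. Let $\rho_1,\dots,\rho_q$ be the positive ranks among the premises for these arguments. Write $\rk\delta=\rho_0+\rho_1+\cdots+\rho_q$, where $\rho_0\ge0$. The groundings of the premises satisfy the hypotheses. Hence the marks inside the premises contribute at most
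\[
\sum_{j=1}^q(\rho_j-1)=\rk\delta-\rho_0-q
\]
to the sum. This is at most $(\rk\delta-1)^+$, so we are done unless there is a marked prefix $\delta_i$ of positive rank. In that case, $\rho_0$ is the number of $\#$'s in the weight of $\delta_i$. By Lemma~\ref{lem:euler}, the premise for each big input of its type has positive rank. Therefore $\rk\delta_i\le\rho_0+q$, and the whole sum is at most $\rk\delta-1$.
\end{proof}

\paragraph{Correctness}
A type is \emph{small} if every pair $(Y,M)$ occurring in it, at any depth, satisfies two conditions: $|M|\le W$, and $Y$ contains at most $W$ types of order $2$ that have two or more big inputs.

\begin{prop}\label{prop:correct}
The following are equivalent:
\begin{enumerate}[(i)]
\item $L(\cG)$ covers $\uu$.
\item $\vdash^{\vv}S:\rr$ is derivable for some $\vv$ whose restriction to $\Sigma$ is $\uu$.
\item Such a judgment has a derivation in which all types are small.
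\end{enumerate}
Moreover, every $\vv$ as in (ii) satisfies $|\vv|\le W$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:euler}, $\vv=0$ or $\vv(\#)=|\uu|-1$, which proves the last statement. The implication ``(iii)$\Rightarrow$(ii)'' is trivial. For ``(ii)$\Rightarrow$(i)'', head induction shows that a closed term $t$ with $\vdash^{\vv}t:\rr$ rewrites to a tree with at least $\vv(a)$ leaves $a$, for each $a\in\Sigma$. Note that (Br) demands a premise for both arguments.

For ``(i)$\Rightarrow$(iii)'', let $S$ rewrite to a tree that covers $\uu$. Select leaves that form exactly $\uu$. Type the tree by giving non-zero weight to precisely these leaves, and by counting the subtrees that contain one of them. We go backwards through the rewriting sequence, maintaining a derivation in which all types are small and all instances of (Nt) are strict.

Suppose that a step replaces $F\,\bar s$ by $t[\bar s/\bar x]$. We apply Lemma~\ref{lem:inv}(b) to each subderivation $\delta$ for this occurrence of $t[\bar s/\bar x]$. The only new types are the type of $F$ and its suffixes, and their inputs are old types. So it suffices to check the pair $(Y_i,M_i)$ at each position $i$. The weight of $\delta$ has size at most $W$. As $s_i$ is closed, each costly subderivation for $s_i$ has non-zero weight. Hence $|M_i|\le W$. If $x_i$ has order $2$, mark all subderivations for $s_i$ at the occurrences of $x_i$. Those whose type has two or more big inputs have rank at least $2$. By Lemma~\ref{lem:rank}, there are at most $\rk\delta\le W$ of them.
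\end{proof}

\subsection{Grammars of order at least three}\label{sub:high}

We count the small types of a sort that occurs in $\cG$. All arities are at most $\nu$. A sort of order at most $1$ has at most $t_1=(2W+2)^\nu=E_2$ small types, of which at most $4^\nu$ are not big. A sort of order $2$ has at most $t_2=(2^{t_1}(t_1+1)^W)^\nu=E_3$ small types. Of these, at most
\begin{equation}\label{eq:light}
t_2'=(2W+2)^{\nu4^\nu}(1+2\nu t_1)=E_2
\end{equation}
have fewer than two big inputs. By the second condition on small types, a sort of order $3$ has at most
\[
t_3=\bigl(2^{t_2'}\,(t_2+1)^{W}\,(t_2+1)^{W}\bigr)^\nu=E_3
\]
small types. Thus, passing from order $2$ to order $3$ costs no exponential. For $j\ge3$, we can take $t_{j+1}=(2^{t_j}(t_j+1)^W)^\nu=E_{j+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:cover}(3)]
Consider the judgments $X;\Delta\vdash^{\vv}s:\sigma$ where $s$ is $S$ or a subterm of a rule body, $\sigma$ is small, $|\vv|\le W$, and $(X,\Delta)=(X_\tau,\Delta_\tau)$ for a small type $\tau$ of a non-terminal. There are $E_m$ of them, and a derivation as in Proposition~\ref{prop:correct}(iii) uses no others. We compute the least set of such judgments that is closed under the rules. An instance of (App) is determined by its first premise and its at most $W$ costly argument premises. So there are $(E_m)^{W+1}$ instances to try, which is $E_m$ because $m\ge3$.
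\end{proof}

\subsection{Grammars of order at most one}

\begin{proof}[Proof of Theorem~\ref{thm:cover}(1)]
All variables and all arguments are ground, so all judgments are tame. We work with judgments for $S$ and for ground subterms of rule bodies. The \emph{direct premises} of such a judgment in a derivation are its argument premises and, if the head is a non-terminal, the premise of (Nt). They are again of this kind, and their weights add up to at most the weight $\vv$ of the conclusion. Lemma~\ref{lem:euler} gives $|\Delta|\le\vv(\#)+1$. Hence a judgment, and the type of its head, can be stored in $(\nu+\log W)^{O(1)}$ bits.

In particular, $|\Delta|\le1$ if $\vv=0$. There are $E_1$ such judgments, and each has at most $\nu+2$ direct premises, all of weight $0$. We tabulate the derivable ones in time $E_1$.

To verify a judgment of weight $\vv\neq0$, we guess how its head is typed. We then guess the direct premises one at a time, keeping running sums to check that they fit together. Premises of weight $0$ are looked up in the table. Other premises whose weight has size at most $|\vv|/2$ are verified recursively. At most one premise remains. We postpone it to the end, where it replaces the current judgment. The recursion has depth $O(\log W)$, so the procedure uses nondeterministic space $E_1$. Savitch's theorem completes the proof.
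\end{proof}

\subsection{Grammars of order two}

Let $m=2$. There are now triply exponentially many relevant types, and we must show that some derivation uses only $E_2$ of them. All variables and all arguments have order at most $1$.

\paragraph{Facts}
The \emph{fact} of an instance of (Nt) is the triple $(F,\tau,\vv)$ in its conclusion. Its \emph{size} is $|\vv|+|\tau|$, and its rank is that of the conclusion. The instances of (Nt) in a derivation of $\vdash^{\vv}S:\rr$ are the \emph{nodes} of a tree. The \emph{children} of a node are the instances that type occurrences of non-terminals in its rule body. The part of the derivation between a node and its children is its \emph{local derivation}.

\begin{lem}\label{lem:facts}
In every derivation of $\vdash^{\vv}S:\rr$ with $|\vv|\le W$, each node has the following properties.
\begin{enumerate}[(a)]
\item Its premise is tame, its size is at most $W$, and each input $\sigma$ of its type has $|\sigma|\le W$.
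\item If it has size $\lambda$, then its children have size at most $\max(\lambda,1)$.
\item If it has rank $\rho$ and its children have ranks $\rho_i$, then $\sum_i(\rho_i-1)^+\le(\rho-1)^+$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider a derivation of a tame judgment of load $\lambda$ for a ground term $t=h\,\bar s$. We claim that each instance of (Nt) typing a non-terminal of $t$ has a tame premise and size at most $\max(\lambda,1)$. We use induction on the number of symbols in $t$ other than ground variables.

If $h$ is not a non-terminal, the argument premises are ground and have load at most $\lambda$. Otherwise, let $(h,\tau,\ww)$ be the fact for $h$. By Lemma~\ref{lem:euler}, big inputs of $\tau$ have costly premises, so they are counted. Thus $X_\tau$ is tame. Each counted input has a premise of positive load, so $|\ww|+|\tau|\le\lambda$. More precisely, if the premise for a counted input $\sigma$ has load $\lambda'$, then $\lambda'+|\ww|+|\tau|-1\le\lambda$. Lemma~\ref{lem:euler}, applied to the premise of (Nt), gives $|\sigma|\le|\ww|+|\tau|-1$. So the grounding of the premise for $\sigma$ has load $\lambda'+|\sigma|\le\lambda$. For a shared input $\sigma$, the grounding has load $|\sigma|\le1$. The claim follows by induction.

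The size of a node is the load of its premise, so (a) and (b) follow from the root downwards. For (c), note that a node has the same rank as its premise. Mark all its children and apply Lemma~\ref{lem:rank}. The strictness condition is vacuous.
\end{proof}

Call a node \emph{heavy} if its rank is at least $2$. By~\eqref{eq:light}, the other nodes carry only $E_2$ distinct facts. By (c), the heavy nodes lie on at most $W$ branches. We show that these branches can be kept short. If weight and size do not change from a child to its parent, then the local derivation merely passes on the counted inputs, each independently of the others. The next three lemmas make this precise.

\begin{lem}\label{lem:head}
Let $X$ be tame, and let $X;\Delta\vdash^0t:\rr$ be derivable with $\Delta\ne\emptyset$. Then there is a ground term $h\,\bar s$ such that
\begin{enumerate}[(a)]
\item $X;\Delta\vdash^0h\,\bar s:\rr$ has a derivation that types $h$ by \emph{(Ct)}, and
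\item for every $\Delta'\neq\emptyset$, if $X;\Delta'\vdash^0h\,\bar s:\rr$ is derivable, then so is $X;\Delta'\vdash^0t:\rr$.
\end{enumerate}
\end{lem}
\begin{proof}
We use head induction. If the head of $t$ is typed by (Ct), take $t$ itself. If it is typed by (Nt), pass to the reduct and use Lemma~\ref{lem:inv}(b) for (b). Otherwise, the head has order at most $1$ and exactly one counted input, because $X$ is tame, the weight is $0$, and $\Delta\ne\emptyset$. The premise for this input has the form $X;\Delta\vdash^0t':\rr$, and we apply the induction hypothesis to it. For (b), we replace this premise by $X;\Delta'\vdash^0t':\rr$.
\end{proof}

The \emph{outline} of a type $(Y_1,M_1)\to\cdots\to(Y_j,M_j)\to\rr$ is $(Y_1,\dots,Y_j)$. The counted inputs of a type of order at most $1$ are called its \emph{tokens}. Let $\sigma'$ and $\sigma$ be such types, and let $R$ be a relation between their positions. We say that $\sigma'$ \emph{$R$-matches} $\sigma$ if there is a bijection between their tokens under which the positions of corresponding tokens are related by $R$.

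\begin{lem}\label{lem:input}
Let $X;[x:\sigma]\vdash^0s:\sigma'$ be derivable and tame, where $s$ has order at most $1$. Then $\sigma'$ $R$-matches $\sigma$ for a relation $R$ with the following property. If $\tilde\sigma'$ and $\tilde\sigma$ have the outlines of $\sigma'$ and $\sigma$, and $\tilde\sigma'$ $R$-matches $\tilde\sigma$, then $X;[x:\tilde\sigma]\vdash^0s:\tilde\sigma'$ is derivable.
\end{lem}
\begin{proof}
Put $X'=X\cup X_{\sigma'}$. The grounding is $X';[x:\sigma]+\Delta_{\sigma'}\vdash^0s\,\bar y:\rr$, and Lemma~\ref{lem:euler} gives $|\sigma|=|\sigma'|$. If this number is $0$, take $R=\emptyset$. So let it be positive.

Suppose first that the head of $s$ is not a non-terminal. Then it is typed by (Ct). Indeed, otherwise it would have two counted inputs, namely a token of $\sigma'$ and an argument that uses $x:\sigma$. This is impossible with $X$ tame and weight $0$. Hence $s=x\,s_1\cdots s_j$, the type $\sigma'$ is a suffix of $\sigma$, and we can let $R$ relate each position $p$ of $\sigma'$ to $p+j$.

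Now let the head of $s$ be a non-terminal. Apply Lemma~\ref{lem:head} to the grounding. The resulting head is not among $\bar y$, since a ground variable has no arguments in which $x:\sigma$ could be used. So the resulting term is $x\,\bar t$, with $x$ typed by $\sigma$. Its $|\sigma|$ costly argument premises divide the $|\sigma'|$ assumptions of $\Delta_{\sigma'}$ among themselves, so each has exactly one. Let $R$ consist of the pairs $(p,q)$ such that $X';[y_p:\rr]\vdash^0t_q:\rr$ is derivable. Then $\sigma'$ $R$-matches $\sigma$.

Given $\tilde\sigma'$ and $\tilde\sigma$, use one such judgment for each pair of corresponding tokens and keep the premises for the shared inputs. This derives $X';[x:\tilde\sigma]+\Delta_{\tilde\sigma'}\vdash^0x\,\bar t:\rr$. By Lemma~\ref{lem:head}(b), the same judgment is derivable for $s\,\bar y$. Since the variables $\bar y$ do not occur in $s$, we obtain $X;[x:\tilde\sigma]\vdash^0s:\sigma''$, where $\sigma''$ is $\tilde\sigma'$ with some shared inputs possibly missing. We add these to the type of the head of $s$, which is allowed because (Nt) need not be strict.
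\end{proof}

\paragraph{Transfers}
A \emph{port} of a non-terminal consists of a parameter position and an outline of the sort of that parameter. Each counted input of a type of this non-terminal has a port. A \emph{transfer} from $F'$ to $F$ is a set $T$ of triples $(\pi',\pi,R)$, where $\pi'$ is a port of $F'$, $\pi$ is a port of $F$, and $R$ relates the positions of the two outlines. We say that $T$ \emph{carries} $\tau'$ to $\tau$ if there is a bijection between their counted inputs with the following property: for corresponding inputs $\sigma',\sigma$ with ports $\pi',\pi$, there is some $(\pi',\pi,R)\in T$ such that $\sigma'$ $R$-matches $\sigma$.

Transfers have an associative composition
\[
T\cdot T'=\{(\pi,\pi'',R;R')\mid(\pi,\pi',R)\in T,\ (\pi',\pi'',R')\in T'\text{ for some }\pi'\},
\]
where $R;R'$ is the composition of relations. For each outline of the middle non-terminal, we have:
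\begin{itemize}
\item[$(*)$] $T\cdot T'$ carries $\tau$ to $\tau''$ iff there is a type $\tau'$ with this outline such that $T$ carries $\tau$ to $\tau'$ and $T'$ carries $\tau'$ to $\tau''$.
\end{itemize}
For ``if'', compose the bijections. For ``only if'', create one counted input of $\tau'$ for each pair of corresponding inputs, at the middle port $\pi'$. Give it one token for each pair of corresponding tokens, at a middle position provided by $R;R'$.

\begin{lem}\label{lem:step}
In a derivation as in Lemma~\ref{lem:facts}, let a node with fact $(F,\tau,\ww)$ have a heavy child with fact $(F',\tau',\ww)$, where $|\tau'|=|\tau|$. Then some transfer $T$ carries $\tau'$ to $\tau$ and has the following property. If $\tilde\tau'$ and $\tilde\tau$ have the outlines of $\tau'$ and $\tau$, and $T$ carries $\tilde\tau'$ to $\tilde\tau$, then each derivation of $\vdash^{\ww}F':\tilde\tau'$ of rank at least $2$ is a child of the root in some derivation of $\vdash^{\ww}F:\tilde\tau$.
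\end{lem}
\begin{proof}
The child types an occurrence of $F'$ in a body $t$. Obtain $\hat t$ by renaming this occurrence to a fresh non-terminal $\hat F$ with the same rules as $F'$. Replace the child by the axiom (Ct) for $\hat F:\tau'$.

We check that this exchange, and its reverse, respect (App) for every fact of rank at least $2$ whose big inputs are counted. It suffices that each argument premise containing the exchanged subderivation is costly both before and after. This is clear if $\ww\ne0$. If $\ww=0$, the fact has a big input. Since arguments have order at most $1$, an argument that contains our occurrence of $F'$ also contains all order-$1$ arguments of that occurrence. So the premise in question contains the costly premise for the big input.

We have thus derived $X_\tau;\Delta_\tau+[\hat F:\tau']\vdash^0\hat t:\rr$. Apply Lemma~\ref{lem:head}. We claim that the resulting head is $\hat F$. Otherwise it is a variable, and $\hat F:\tau'$ is used in a ground argument premise with fewer assumptions from $\Delta_\tau$. Applying the lemma repeatedly, we would arrive at the head $\hat F$ with fewer than $|\tau|$ other assumptions. But each of its $|\tau'|=|\tau|$ costly argument premises needs one.

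So we obtain a term $\hat F\,\bar s$, and each of its costly argument premises has the form $X_\tau;[x_j:\sigma]\vdash^0s_i:\sigma'$. This defines a bijection between the counted inputs of $\tau'$ and $\tau$. Let $T$ contain, for each of these premises, the two ports together with the relation from Lemma~\ref{lem:input}. Then $T$ carries $\tau'$ to $\tau$.

Given $\tilde\tau'$ and $\tilde\tau$, Lemma~\ref{lem:input} provides premises for the counted inputs of $\tilde\tau'$. Together with the old premises for the shared inputs, they derive $X_\tau;\Delta_{\tilde\tau}+[\hat F:\tilde\tau']\vdash^0\hat F\,\bar s:\rr$. By Lemma~\ref{lem:head}(b), the same judgment is derivable for $\hat t$. Now rename $\hat F$ to $F'$, replace the axiom by the given derivation, and apply (Nt).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}(2)]
Suppose that $L(\cG)$ covers $\uu$. Among the derivations in Proposition~\ref{prop:correct}(ii), choose one with the fewest heavy nodes. A \emph{plateau} is a sequence of heavy nodes of equal weight, size, and rank, each of which is a child of the next. We claim that plateaus have length $E_2$.

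Let $(F_j,\tau_j,\ww)$, for $0\le j\le l$, be the facts along a plateau. Let $T_j$ be the transfer from $F_{j-1}$ to $F_j$ given by Lemma~\ref{lem:step}. By $(*)$, the product $T_1\cdots T_l$ carries $\tau_0$ to $\tau_l$. Label each $j\ge1$ by $F_j$, the outline of $\tau_j$, and $T_1\cdots T_j$. A non-terminal has at most $2^{\nu4^\nu}$ outlines without big types and at most $\nu2^\nu$ ports. There are at most $2^{\nu^2}$ relations between positions. Hence there are $E_2$ labels.

Suppose that $i<j$ have the same label. Then
\[
T_1\cdots T_l=T_1\cdots T_i\cdot T_{j+1}\cdots T_l .
\]
By $(*)$, the shorter sequence of transfers carries $\tau_0$ to $\tau_l$ through intermediate types that have the original outlines. Transfers preserve the number of tokens of each counted input, so all the resulting facts have the same rank. Starting from the old derivation of $(F_0,\tau_0,\ww)$, we apply Lemma~\ref{lem:step} along the shorter sequence and obtain a new derivation of $(F_l,\tau_l,\ww)$. Each new node on this path has a child of its own rank. By Lemma~\ref{lem:facts}(c), none of its other children is heavy, and neither is any of their descendants. So the number of heavy nodes has decreased, a contradiction. This proves the claim.

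By Lemma~\ref{lem:facts}(c), the heavy nodes, if there are any, form a subtree that contains the root and has at most $W$ leaves. Along each of its branches, weight, size, and rank do not increase. So a branch consists of at most $3W+1$ plateaus, and there are $E_2$ heavy nodes. By~\eqref{eq:light} and Lemma~\ref{lem:facts}(a), the whole derivation contains $E_2$ distinct facts.

In a local derivation, each instance of (App) has at most $1+4^\nu+W$ premises, and the depth is at most $\nu$. Hence a local derivation can be written down in space $E_2$. The algorithm guesses a list of $E_2$ facts, each with a local derivation of size $E_2$ from earlier facts. It accepts if these are correct and the list contains $(S,\rr,\vv)$ for some $\vv$ that restricts to $\uu$. Such a list exists: order the facts above by the least height of a node at which they occur. Conversely, acceptance implies that $L(\cG)$ covers $\uu$, by Proposition~\ref{prop:correct}.
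\end{proof}

\section{A Lower Bound at Order Three}\label{sec:lower}

We reduce from the following tiling problem. The input consists of a finite set $\Theta$ of tiles, relations $H,V\subseteq\Theta^2$, a tile $\theta_*$, and a number $\ell$ in unary. Let $N=2^{2^\ell}$ and $A=N^2$. Call a cell $i\in\{0,\dots,A-1\}$ \emph{right} if $i\equiv-1\pmod N$, \emph{top} if $i\ge A-N$, and \emph{last} if $i=A-1$. A \emph{tiling} is a sequence $\theta_0,\dots,\theta_{A-1}$ of tiles with $\theta_0=\theta_*$, such that $(\theta_i,\theta_{i+1})\in H$ unless $i$ is right, and $(\theta_i,\theta_{i+N})\in V$ unless $i$ is top. The existence of a tiling is $\NEXPT$-complete, by the standard encoding of Turing machine computations as tilings of a square~\cite{vEB97}. Put $\beta(i)=A^2+i^2$ and
\[
\Lambda=\beta(0)+\sum_{i<A}\beta(i)+\sum_{i\text{ not right}}\beta(i+1)+\sum_{i\text{ not top}}\beta(i+N).
\]

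\begin{prop}\label{prop:tiling}
One can construct in polynomial time a grammar $\cG$ of order $2$ such that $L(\cG)\subseteq\{\la^j\mid j\le\Lambda\}$, and $\la^\Lambda\in L(\cG)$ iff there is a tiling.
\end{prop}
\begin{proof}
For a closed ground term $t$, let $\val(t)$ be the supremum of the numbers of $\la$'s in the trees to which $t$ rewrites. It is $-\infty$ if there is no such tree. We use a non-terminal $\Omega$ with the rule $\Omega\rew\Omega$, and an infix non-terminal $\oplus$ with the rules $x\oplus y\rew x$ and $x\oplus y\rew y$. Then $\otimes$ adds values, with $-\infty$ absorbing, and $\oplus$ takes their maximum. An empty $\oplus$-sum is $\Omega$. Since outermost rewriting suffices, $\val(F\,\bar s)$ is the maximum of $\val(t[\bar s/\bar x])$ over the rules $F\,\bar x\rew t$.

\smallskip\noindent\emph{Loop counters.}
We read the value $0$ as true and $-\infty$ as false, so that $\otimes$ and $\oplus$ are conjunction and disjunction. A Boolean is passed as two ground arguments, itself and its negation. A number below $A$ has $2^{\ell+1}$ bits, addressed by $\ell+1$ Booleans. We represent it by a pair $\mathbf c$ of order-$1$ terms, which map an address to the bit and to its negation.

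Consider a quantified Boolean formula in negation normal form that may refer to bits of $\mathbf c$ by their addresses. It translates into rules of order $2$ and polynomial size. We use one non-terminal per subformula, whose parameters are $\mathbf c$ and the free Boolean variables. A quantifier becomes two calls, with arguments $(\ee,\Omega)$ and $(\Omega,\ee)$. When a number is incremented, a bit flips iff all lower bits are set, and this is such a formula. We thus obtain pairs of terms $\mathbf 0$ and $\mathbf c'$ for zero and for the successor of $\mathbf c$. We also obtain ground terms $\langle\text{right}\rangle$, $\langle\text{top}\rangle$, $\langle\text{last}\rangle$, and their negations, which test $\mathbf c$.

\smallskip\noindent\emph{Numerals.}
A closed term $p:\oo\to\oo$ is a \emph{numeral for $i$} if $\val(p\,t)=i\cdot\val(t)$ whenever $\val(t)\in\N$. We use the rules
\[
\nt{Zero}\,x\rew\ee,\qquad\nt{One}\,x\rew x,\qquad\nt{Add}\,p\,q\,x\rew p\,x\otimes q\,x,\qquad\nt{Sq}\,p\,x\rew p\,(p\,x).
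\]
Applying $\nt{Sq}$ to $\nt{Add}\,\nt{One}\,\nt{One}$ exactly $\ell$ times gives a numeral $\underline N$ for $N$. We write $p'$ for $\nt{Add}\,p\,\nt{One}$.

\smallskip\noindent\emph{Writing a table.}
We keep a parameter $f_\theta:\oo\to\oo$ for each tile $\theta$. Let
\[
\nt{Nil}\,x\rew\Omega,\qquad\nt{Put}\,p\,f\,x\rew f\,x\oplus p\,x,\qquad\nt{Age}\,p\,f\,x\rew f\,x\otimes p\,(\la\otimes\la)\otimes\la .
\]
Obtain the list $\bar f^{\,\theta}$ from $\bar f$ by replacing $f_\theta$ by $\nt{Age}\,p\,(\nt{Put}\,p\,f_\theta)$, and each other $f_\eta$ by $\nt{Age}\,p\,f_\eta$. We add the rule $S\rew\nt{Guess}\;\mathbf 0\;\nt{Zero}\;\nt{Nil}\cdots\nt{Nil}$ and, for each $\theta$, the rule
\[
\nt{Guess}\;\mathbf c\;p\;\bar f\rew\bigl(\langle\neg\text{last}\rangle\otimes\nt{Guess}\;\mathbf c'\;p'\;\bar f^{\,\theta}\bigr)\oplus\bigl(\langle\text{last}\rangle\otimes\nt{Start}\;\bar f^{\,\theta}\bigr).
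\]
These rules choose tiles $\theta_0,\dots,\theta_{A-1}$ and then call $\nt{Start}$. When $\theta_s$ is chosen, $p$ is a numeral for $s$, and $\nt{Age}$ adds $2s+1$. By induction on $s$, after the first $s$ choices we have
\[
\val(f_\theta\,t)=\max\{\,j\cdot\val(t)+s^2-j^2\mid j<s,\ \theta_j=\theta\,\}\qquad\text{whenever }\val(t)\in\N .
\]

\smallskip\noindent\emph{Reading the table.}
Let $Q(\theta,p)$ abbreviate $f_\theta\,(p\,(\la\otimes\la))$. If all $A$ tiles have been chosen and $p$ is a numeral for $i$, then
\begin{equation}\label{eq:query}
\val(Q(\theta,p))=\max_{\theta_j=\theta}\,(2ij+A^2-j^2)=\beta(i)-\min_{\theta_j=\theta}\,(i-j)^2 .
\end{equation}
So this \emph{query} has value at most $\beta(i)$, with equality iff $\theta_i=\theta$. The remaining rules are $\nt{Start}\,\bar f\rew Q(\theta_*,\nt{Zero})\otimes\nt{Check}\;\mathbf 0\;\nt{Zero}\;\bar f$ and, for each $\theta$,
\begin{align*}
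\nt{Check}\;\mathbf c\;p\;\bar f\rew Q(\theta,p)
&\otimes\Bigl(\langle\text{right}\rangle\oplus\bigl(\langle\neg\text{right}\rangle\otimes\textstyle\bigoplus_{(\theta,\eta)\in H}Q(\eta,p')\bigr)\Bigr)\\
&\otimes\Bigl(\langle\text{top}\rangle\oplus\bigl(\langle\neg\text{top}\rangle\otimes\textstyle\bigoplus_{(\theta,\eta)\in V}Q(\eta,\nt{Add}\,p\,\underline N)\bigr)\Bigr)\\
&\otimes\Bigl(\langle\text{last}\rangle\oplus\bigl(\langle\neg\text{last}\rangle\otimes\nt{Check}\;\mathbf c'\;p'\;\bar f\bigr)\Bigr).
\end{align*}
Now $\val(S)$ is the maximum, over all choices of tiles in $\nt{Guess}$ and $\nt{Check}$, of a sum with one query for each summand of $\Lambda$. By~\eqref{eq:query}, this sum is at most $\Lambda$. It equals $\Lambda$ iff every query names the tile that $\nt{Guess}$ chose for the queried cell. This can be achieved iff $\theta_0,\dots,\theta_{A-1}$ is a tiling.
\end{proof}

To count the posted tasks, we use Lipton's construction~\cite{Lip76}, as presented in~\cite[Section~7]{Esp98}. Its input is a deterministic counter program with zero tests whose counters stay at most $2^{2^p}$, where $p$ is given in unary. In polynomial time, it produces a nondeterministic counter program without zero tests, in which decrementing a zero counter blocks. The new program has a halting run iff the given one halts. After an initialization phase, each of its halting runs simulates the commands of the given program one by one.

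\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A deterministic counter program of size polynomial in $\ell$ can execute a dummy command \emph{tick} exactly $\Lambda$ times and then halt, with counters bounded by $A$. It computes $N$ and $A$ by repeated squaring and evaluates the sum by nested loops. Lipton's construction turns it into a program $\mathcal V$ without zero tests that has a halting run, and all of whose halting runs tick exactly $\Lambda$ times. By Rackoff's bound for coverability~\cite{Rac78}, some halting run has fewer than $2^{2^q}$ steps, for a number $q$ polynomial in $\ell$.

The handlers of our asynchronous program are the counters of $\mathcal V$ and four more, $\mathtt{s}$, $\mathtt{s}'$, $\la$, and $\lz$. The initial buffer is $[\mathtt{s},\mathtt{s}']$. The first move executes $\mathtt{s}$ and posts a word of the language from Proposition~\ref{prop:tiling}. The second executes $\mathtt{s}'$ and posts $2^{2^q}$ instances of $\lz$, using $\nt{Sq}$ as above. Both languages have grammars of order $2$, hence word schemes of order $3$.

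The program then simulates $\mathcal V$, keeping the current command in the global state. Each command starts with a move that executes $\lz$. For an increment, this move posts the counter. For a decrement or a tick, it is followed by a move that executes the counter or $\la$, respectively. Nothing else is posted. In the halting state $d_f$, we put $L_{(d_f,\lz,d_f)}=\{\lz\lz\}$.

If there is a tiling, then $d_f$ can be reached with an instance of $\lz$ left. So the program is also non-terminating and unbounded. If there is none, then fewer than $\Lambda$ instances of $\la$ are posted, and $d_f$ is unreachable. The supply of $\lz$ then bounds the length of all runs. Since all handler languages are finite, the program is terminating and bounded.
\end{proof}

\begin{thebibliography}{CPSW16}
\small
\bibitem[AK20]{AK20} K.~Asada and N.~Kobayashi. Size-preserving translations from order-$(n+1)$ word grammars to order-$n$ tree grammars. In \emph{FSCD}, 2020.
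\bibitem[BPW22]{BPW22} D.~Barozzini, P.~Parys, and J.~Wr\'oblewski. Unboundedness for recursion schemes: A simpler type system. In \emph{ICALP}, 2022.
\bibitem[CPSW16]{CPSW16} L.~Clemente, P.~Parys, S.~Salvati, and I.~Walukiewicz. The diagonal problem for higher-order recursion schemes is decidable. In \emph{LICS}, 2016.
\bibitem[dC18]{dC18} D.~de Carvalho. Execution time of $\lambda$-terms via denotational semantics and intersection types. \emph{Math. Struct. Comput. Sci.}, 28(7), 2018.
\bibitem[Eng91]{Eng91} J.~Engelfriet. Iterated stack automata and complexity classes. \emph{Inf. Comput.}, 95(1), 1991.
\bibitem[Esp98]{Esp98} J.~Esparza. Decidability and complexity of Petri net problems: An introduction. In \emph{Lectures on Petri Nets I}, LNCS 1491, 1998.
\bibitem[GHPR13]{GHPR13} G.~Geeraerts, A.~Heu{\ss}ner, M.~Praveen, and J.-F. Raskin. $\omega$-Petri nets. In \emph{Petri Nets}, 2013. arXiv:1301.6572.
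\bibitem[GM12]{GM12} P.~Ganty and R.~Majumdar. Algorithmic verification of asynchronous programs. \emph{ACM Trans. Program. Lang. Syst.}, 34(1), 2012.
\bibitem[HKO16]{HKO16} M.~Hague, J.~Kochems, and C.-H.~L. Ong. Unboundedness and downward closures of higher-order pushdown automata. In \emph{POPL}, 2016.
\bibitem[IM08]{IM08} K.~Inaba and S.~Maneth. The complexity of tree transducer output languages. In \emph{FSTTCS}, 2008.
\bibitem[KIT14]{KIT14} N.~Kobayashi, K.~Inaba, and T.~Tsukada. Unsafe order-2 tree languages are context-sensitive. In \emph{FoSSaCS}, 2014.
\bibitem[KO11]{KO11} N.~Kobayashi and C.-H.~L. Ong. Complexity of model checking recursion schemes for fragments of the modal mu-calculus. \emph{Log. Methods Comput. Sci.}, 7(4), 2011.
\bibitem[Lip76]{Lip76} R.~J. Lipton. The reachability problem requires exponential space. Research Report 62, Yale University, 1976.
\bibitem[MMZ26]{MMZ26} R.~Mandel, C.~Mascle, and G.~Zetzsche. The complexity of downward closures of indexed languages. In \emph{LICS}, 2026. arXiv:2601.19466.
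\bibitem[MTZ22]{MTZ22} R.~Majumdar, R.~S. Thinniyam, and G.~Zetzsche. General decidability results for asynchronous shared-memory programs: Higher-order and beyond. \emph{Log. Methods Comput. Sci.}, 18(4), 2022. arXiv:2101.08611.
\bibitem[Pap81]{Pap81} C.~H. Papadimitriou. On the complexity of integer programming. \emph{J. ACM}, 28(4), 1981.
\bibitem[Par17a]{Par17a} P.~Parys. Intersection types and counting. arXiv:1701.05303, 2017.
\bibitem[Par17b]{Par17b} P.~Parys. The complexity of the diagonal problem for recursion schemes. In \emph{FSTTCS}, 2017.
\bibitem[Rac78]{Rac78} C.~Rackoff. The covering and boundedness problems for vector addition systems. \emph{Theor. Comput. Sci.}, 6, 1978.
\bibitem[Uez26]{Uez26} Y.~Uezato. Unsafe higher-order recursion schemes can generate non-context-sensitive word languages. arXiv:2612.15314, 2026.
\bibitem[vEB97]{vEB97} P.~van Emde Boas. The convenience of tilings. In \emph{Complexity, Logic, and Recursion Theory}. Marcel Dekker, 1997.
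\bibitem[Zet15]{Zet15} G.~Zetzsche. An approach to computing downward closures. In \emph{ICALP}, 2015.
\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:rackoff}}\label{app:rackoff}

We follow Rackoff~\cite{Rac78}, but replace his bound on solutions of linear inequalities by one that depends only on the negative coefficients. We use the following theorem of Papadimitriou~\cite{Pap81}. If a system of $k$ linear equations in $n$ unknowns has integer coefficients and constants in $[-B,B]$ and is solvable over $\N$, then it has a solution with entries at most $n(kB)^{2k+1}$.

\begin{lem}\label{lem:ilp}
Let $R\ge\max(k,3)$. Let $b\in\Z^k$ and $C\subseteq\Z^k$, where all entries of all vectors are at least $-R$. If $b+c_1+\cdots+c_p\ge0$ for some $c_1,\dots,c_p\in C$, not necessarily distinct, then there are such vectors with $p<R^{e_k}$.
\end{lem}
\begin{proof}
We use induction on $k$. For $k=0$, take $p=0$. Let $k\ge1$, $Q=(2R)^{e_{k-1}}$, and $B=RQ\le R^{3e_{k-1}}$.

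Suppose that $b$ or some $c_j$ has an entry greater than $B$, in coordinate $i$. Let $b'=b$ or $b'=b+c_j$, respectively. Then $b'(i)>B-R$, and all entries of $b'$ are at least $-2R$. By induction, we can make the coordinates other than $i$ non-negative by adding at most $Q-1$ vectors from $C$ to $b'$. They decrease coordinate $i$ by at most $R(Q-1)=B-R$. So $Q<R^{e_k}$ vectors suffice.

Otherwise, all entries lie in $[-B,B]$. Take one unknown for each distinct $c_j$ and one slack variable for each coordinate. This gives a solvable system with $n\le(2B+1)^k+k\le B^{2k}$ unknowns. It has a solution whose entries sum to at most $n^2(kB)^{2k+1}\le B^{10k}\le R^{30ke_{k-1}}<R^{e_k}$.
\end{proof}

For $I\subseteq\Sigma$, an \emph{$I$-run} is a sequence of moves on configurations in $D\times\N^I$. The handlers outside $I$ are not tracked and may always be executed. Effects are still computed in $\Z^\Sigma$. An \emph{$I$-witness} is an $I$-run that is a $c$-run or a $\gain$-lasso, depending on the statement to be proved. Put $r_0=|D|+k+2$ and $r_{i+1}=r_i^h$, so that $K=r_{k+1}$. We show by induction on $i=|I|$ that if some $I$-witness starts in a given configuration, then so does one with fewer than $r_{i+1}$ moves. The proposition is the case $I=\Sigma$.

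Let $r=r_i$, $n=|D|r^k$, and $R=n^2+k+2\le r^{2k+3}$. Then $R^{e_k+2}\le r_{i+1}$. Call a configuration \emph{low} if all its entries are below $r$. There are at most $n$ low configurations.

\emph{Case 1: some $I$-witness from the given configuration makes a move from a configuration that is not low.} Consider the first such configuration, in which some $\sigma\in I$ has at least $r$ instances. After removing loops, it is reached in at most $n$ moves. An $I$-witness starts from it: we follow the rest of the given one and, for a lasso, repeat the cycle once more. By induction, an $(I\setminus\{\sigma\})$-witness with fewer than $r$ moves starts there. It cannot exhaust $\sigma$, so it is an $I$-witness. In total we need fewer than $n+r\le r_{i+1}$ moves.

\emph{Case 2: otherwise.} A $c$-run shrinks to at most $n$ moves if we remove loops before its last move. So consider a lasso. Its cycle has effect $0$ on $I$, since otherwise repeating it would lead to Case~1. Thus the cycle is a closed walk in the graph of low configurations, and its starting point can be reached in at most $n$ moves.

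As long as this walk has more than $n^2$ moves, we shorten it as follows. It has $n$ disjoint blocks of $n$ consecutive moves. At most $n-1$ moves enter a configuration not visited before, so some block contains no such move. We remove a simple cycle from that block, which does not change the set of visited configurations.

We end with a non-empty closed walk of at most $n^2$ moves. Let $b$ be its effect minus $\gain$, and let $C$ be the set of effects of the removed cycles. Every move has effect at least $-1$ in each coordinate, so Lemma~\ref{lem:ilp} applies with $R$. Hence we can reinsert fewer than $R^{e_k}$ copies of removed cycles to obtain a closed walk with effect at least $\gain$. The resulting lasso has at most $n+n^2+n(R^{e_k}-1)<R^{e_k+2}\le r_{i+1}$ moves.\qed

\section{Proofs of Lemmas~\ref{lem:inv} and~\ref{lem:wf}}\label{app:types}

\begin{proof}[Proof of Lemma~\ref{lem:inv}]
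(a) Let $\tau$ be the type of the head. In the derivation of $X_\tau;\Delta_\tau\vdash^{\ww}t:\rr$, each element of $\Delta_\tau$ is used by exactly one axiom (Ct). Replace these axioms by the corresponding costly argument premises. Replace each axiom (Sh) for $x_i:\sigma$ by the premise for the shared input $\sigma$ at position $i$. Then change $X_\tau$ to $X$, and recompute the counted assumptions and weights. A judgment is costly after this replacement iff it was costly before. So all instances of (App) remain correct, and the conclusion has counted assumptions $\Delta$ and weight $\vv$. Each costly argument premise is used once. Under strictness, each of the others is used at least once.

(b) Cut out the subderivations for $s_i$ at the occurrences of $x_i$ in $t$, for all $i$. Replace the costly ones by axioms (Ct) and the others by axioms (Sh), and let $\tau$ be the type described in the statement. Again, costliness is preserved. No assumption of $X$ or $\Delta$ is used in what remains, since these assumptions concern symbols that occur only in $\bar s$. We thus obtain a derivation of $X_\tau;\Delta_\tau\vdash^{\ww}t:\rr$, for some $\ww$, that uses all of $X_\tau$. Apply (Nt) and then (App). As argument premises, take all the costly subderivations that were cut out, and one of the others for each shared input. The discarded ones have load $0$, so the conclusion has counted assumptions $\Delta$ and weight $\vv$.
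\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wf}]
We read derivations as simply typed $\lambda$-terms. The type $\rr$ becomes the base type. Any other type becomes the function type that takes all its inputs as separate arguments, position by position and in a fixed order. Assumptions become variables, with a separate variable for each element of $\Delta$. Axioms for terminals and marked subderivations become constants. The rule (App) becomes iterated application. An instance of (Nt) becomes $(\lambda z.z)(\lambda\bar z.P)$, where $P$ is the term for its premise and $\bar z$ lists the variables for $X_\tau$ and $\Delta_\tau$.

Passing to the reduct performs at least one $\beta$-step. It therefore preserves the $\eta$-long $\beta$-normal form and decreases the maximal length of a $\beta$-reduction, which is finite by strong normalization. In the other case, the $\lambda$-term is a variable or a constant applied to arguments. The $\eta$-long normal form of each successor is then, up to renaming, a proper subterm of the original one. So the pair consisting of the size of this normal form and the maximal reduction length decreases lexicographically.
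\end{proof}

\end{document}
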